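\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsfonts}
\usepackage{tikz}
\usepackage[margin=1.25in]{geometry}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{Mainthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\med}{\operatorname{med}}

\title[Non-planar boundaries of free-by-cyclic groups]{A short proof that hyperbolic free-by-cyclic groups have non-planar boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

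\begin{document}

\begin{abstract}
Algom-Kfir, Hilion and Stark proved that the graph $K_{3,3}$ embeds in the Gromov boundary of $F_n \rtimes_\phi \Z$ whenever $\phi$ is atoroidal. We prove their theorem using only the hyperbolicity of the group and elementary facts about trees and quasi-geodesics. A parity count in a product of two Cayley trees of $F_n$ produces six ends that span a $K_{3,3}$ in the union of the trees. Flowing the trees to infinity in opposite directions then gives a $K_{3,3}$ in the boundary. No reduction to fully irreducible automorphisms is needed.
\end{abstract}

\maketitle

\section{Introduction}

A free-by-cyclic group is determined by a single automorphism of a free group, and one would like to read its geometry from that automorphism. Let $F_n$ be the free group with basis $a_1, \ldots, a_n$, where $n \geq 2$, and let $\Phi$ be an automorphism representing $\phi \in \Out(F_n)$. The associated group is
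\[ G_\phi = F_n \rtimes_\phi \Z = \la\, a_1, \ldots, a_n, t \mid t^{-1} a_i t = \Phi(a_i),\ 1 \leq i \leq n \,\ra. \]
Call $\phi$ {\it atoroidal} if it has no periodic non-trivial conjugacy class. For such $\phi$ the group $G_\phi$ is hyperbolic, by Brinkmann \cite{brinkmann}, and so it has a Gromov boundary $\p G_\phi$. The purpose of this paper is to give a short proof of the following theorem of Algom-Kfir--Hilion--Stark \cite{ahs}.

\begin{Mainthm}
For every atoroidal $\phi \in \Out(F_n)$, the complete bipartite graph $K_{3,3}$ embeds topologically in $\p G_\phi$.
\end{Mainthm}

We know of two earlier routes to this statement. Both treat fully irreducible automorphisms first, and reach the general case through a quasiconvex subgroup. Kapovich--Kleiner \cite{kapovichkleiner} showed that in the fully irreducible case $\p G_\phi$ is the Menger curve, which contains every finite graph. Their argument rests on the theory of cut points in boundaries, the topological characterizations of the Menger curve and the Sierpinski carpet, and a Poincar\'e duality theorem for groups with carpet boundary. The proof in \cite{ahs} constructs the graph explicitly. It rests on the attracting and repelling $\mathbb{R}$-trees and their laminations, the Cannon--Thurston map and its fibers \cite{mitra, kapovichlustig}, and the classification of these trees by the Rips Machine \cite{coulboishilion}.

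The proof given here uses none of these tools. We compare the Cayley trees of $F_n$ for two bases. An {\it $R$-book} (Definition~\ref{def_book}) amounts to three lines which share a segment of length $R$ in one tree, while in the other tree they lie beyond the three feet of a tripod with legs of length $R$. The first half of the proof is a statement about free groups alone, established in Section~\ref{sec_books} by a parity count.

\begin{thm}\label{thm_books}
For all integers $n \geq 2$ and $R \geq 1$ there is a number $L$ with the following property. If $T$ and $T'$ are Cayley trees of $F_n$, and no non-trivial element of $F_n$ has translation length at most $L$ in both, then $T$ and $T'$ admit an $R$-book.
\end{thm}

The cosets $F_n t^k$ span Cayley trees $T_k$ in the Cayley graph of $G_\phi$. When $\phi$ is atoroidal, Theorem~\ref{thm_books} applies to $T_0$ and $T_k$ for large $k$. In the second half of the proof, Sections~\ref{sec_flow} and~\ref{sec_k33}, we flow $T_k$ upward and $T_0$ downward to $\p G_\phi$. Subtrees that are far apart cannot collide under both the upward and the downward flow. This keeps the pieces of a large book disjoint at infinity, where they yield a $K_{3,3}$. Section~\ref{sec_boundary} combines the two halves.

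Surfaces explain the hypothesis of Theorem~\ref{thm_books}. Two roses which are spines of one surface with boundary give trees compatible with the same cyclic order on $\p F_n$, and this excludes books. In that case a boundary curve is short in both trees. Our argument runs in the opposite direction: in the absence of books, we build a mod $2$ substitute for the surface inside $T \times T'$ and look for a short element in its boundary.

Several ideas come from earlier work. From \cite{ahs} we take the plan of dividing $K_{3,3}$ between two disjoint tree-like subsets of $\p G_\phi$, and books play the role of the three overlapping bands used there. The subset of $T \times T'$ that we study is a trimmed version of Guirardel's core \cite{guirardel}, described through ends and slices as in Behrstock--Bestvina--Clay \cite{bbc}. Guirardel already used surface-like cores to recognize surface automorphisms. The two sets of endpoints of flow lines form a zipper in the sense of Calegari--Loukidou \cite{zippers}, who also use the landing argument of Lemma~\ref{lemma_landing}(2). Proposition~\ref{prop_separation} is a variant of the flaring property of Bestvina--Feighn \cite{bestvinafeighn}, and building sections from centers of triangles goes back to Mosher \cite{mosher}. Everything we need from this circle of ideas is proved below.

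\section{Preliminaries}\label{sec_prelims}

\subsection{Trees, hulls, and medians}

A {\it Cayley tree} is the Cayley graph of $F_n$ with respect to some basis, with edges of length one. The group $F_n$ acts freely on it with $n$ orbits of edges, and its space of ends is equivariantly identified with $\p F_n$. A {\it segment} is a finite reduced edge path with at least one edge, and a {\it line} is a bi-infinite reduced edge path.

If $U \subset \p F_n$ is closed and has at least two points, its {\it hull} $H_T(U)$ is the union of the lines of $T$ with both ends in $U$. The hull is a subtree with no vertex of valence one, and its set of ends is $U$.

The {\it median} $\med(x,y,z)$ of three points of a tree is the point common to $[x,y]$, $[y,z]$ and $[x,z]$. It is $1$-Lipschitz in each variable. By the Morse lemma, a quasi-isometry between trees preserves medians up to an error depending only on its constants.

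\subsection{Hyperbolic groups}

\begin{thm}\cite{brinkmann}\label{thm_brinkmann}
If $\phi$ is atoroidal, then $G_\phi$ is hyperbolic. \qed
\end{thm}

We use the following standard facts about a hyperbolic group $G$ with a fixed Cayley graph; see \cite{bridsonhaefliger, ghysdelaharpe}.
\begin{enumerate}
\item[(H1)] A quasi-geodesic ray has an endpoint in $\p G$, and two such rays have the same endpoint if and only if they are at finite Hausdorff distance. The Hausdorff distance between two bi-infinite quasi-geodesics with the same endpoints is bounded in terms of their constants.
\item[(H2)] If quasi-geodesic rays with common constants converge pointwise, then their endpoints converge to the endpoint of the limit ray.
\item[(H3)] If $g$ has infinite order, then $m \mapsto g^m$ is a quasi-geodesic, with endpoints $g^{\pm\infty}$. As $m \to +\infty$, the maps $g^m$ converge to $g^{\infty}$ uniformly on compact subsets of $\p G \smallsetminus \{g^{-\infty}\}$. If $h$ also has infinite order, then $g^\infty = h^\infty$ if and only if $g^p = h^q$ for some $p,q > 0$.
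\end{enumerate}

\begin{defn}
A point of $\p F_n$ is {\it rational} if it equals $g^\infty$ for some non-trivial $g \in F_n$.
\end{defn}

Rational points are dense in $\p F_n$. When $G_\phi$ is hyperbolic, (H3) shows that sending $g^\infty \in \p F_n$ to $g^\infty \in \p G_\phi$ is well defined and injective. We therefore regard rational points also as points of $\p G_\phi$.

\subsection{Arcs and tripods}

In a Hausdorff space, the image of a path with distinct endpoints contains an arc with the same endpoints \cite[Section 31]{willard}. A {\it tripod} is a union of three arcs, its {\it legs}, which share one endpoint, its {\it center}, and are otherwise disjoint. The remaining three endpoints are its {\it feet}.

\begin{lemma}\label{lemma_tripod}
Let $W$ be a non-empty path-connected subset of a Hausdorff space, and let $z_1, z_2, z_3$ be distinct points outside $W$ such that each $W \cup \{z_r\}$ is path-connected. Then $W \cup \{z_1,z_2,z_3\}$ contains a tripod with feet $z_1, z_2, z_3$.
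\end{lemma}

\begin{proof}
Join $z_1$ to $z_2$ by an arc $\beta$ in $W \cup \{z_1,z_2\}$. Join $z_3$ to an interior point of $\beta$ by an arc in $W \cup \{z_3\}$, and stop this arc when it first meets $\beta$.
\end{proof}

\section{Slices and books}\label{sec_books}

In this section $T$ and $T'$ are any two Cayley trees of $F_n$.

\subsection{Slices}

\begin{defn}
Let $\sigma$ be a segment of $T$. Its {\it shadows} $U_\sigma, V_\sigma \subset \p F_n$ are the sets of ends of the rays that begin with $\sigma$, one set for each orientation of $\sigma$. They are disjoint, open and closed. The {\it slice} of $\sigma$ is
\[ S(\sigma) = H_{T'}(U_\sigma) \cap H_{T'}(V_\sigma) \subset T'. \]
The shadows and the slice $S(\tau) \subset T$ of a segment $\tau \subset T'$ are defined in the same way.
\end{defn}

A non-empty slice is a locally finite tree with no ends, so it is finite. A segment $\tau \subset T'$ lies in a hull $H_{T'}(U)$ exactly when $U$ meets both shadows of $\tau$. Hence
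\begin{equation}\label{eq_symmetry}
\tau \subset S(\sigma) \iff \text{each shadow of $\sigma$ meets each shadow of $\tau$} \iff \sigma \subset S(\tau).
\end{equation}

\begin{defn}\label{def_book}
An {\it $R$-book} for $T$ and $T'$ is a segment $\sigma$ of length at least $R$ in either one of the trees, together with a tripod in $S(\sigma)$ whose legs are segments of length at least $R$.
\end{defn}

The name refers to the product of $\sigma$ with the tripod, which is a book with three pages. We first check that long slices exist.

\begin{lemma}\label{lemma_long}
For all integers $R, m \geq 1$ there is a number $L_0 = L_0(n,R,m)$ with the following property. If an element $a$ of the basis defining $T$ has translation length greater than $L_0$ in $T'$, then some segment $\sigma \subset T$ of length $2R+1$ has a slice containing a segment of length $m$.
\end{lemma}

\begin{proof}
Let $b$ be the number of vertices within distance $R$ of a vertex of $T$, and set $L_0 = b(2n)^m$. Let $\alpha \subset T$ and $\alpha' \subset T'$ be the axes of $a$. Consider the positively oriented subsegments of $\alpha'$ of length $m$ starting at $L_0+1$ consecutive vertices. No two of them differ by a power of $a$. There are at most $(2n)^m$ words of length $m$, so some $b+1$ of these segments, say $\tau_0, \ldots, \tau_b$, spell the same word. Thus $g_i \tau_i = \tau_0$ for elements $g_0, \ldots, g_b \in F_n$ whose cosets $g_i\la a \ra$ are distinct. These cosets are the vertex sets of the lines $g_i \alpha \subset T$, so the lines are pairwise disjoint.

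Suppose any two of these lines were within distance $2R$. Their $R$-neighborhoods would be pairwise intersecting subtrees, and so would share a vertex, by the Helly property of trees. The ball of radius $R$ about that vertex would then meet $b+1$ disjoint lines, which is impossible.

Hence, for some $i$ and $j$, the shortest path from $g_i\alpha$ to $g_j\alpha$ contains a segment $\sigma$ of length $2R+1$. One shadow of $\sigma$ contains both ends of $g_i\alpha$, and the other contains both ends of $g_j\alpha$. Therefore $S(\sigma) \supset g_i\alpha' \cap g_j\alpha' \supset \tau_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_books}}

Each edge of $T$ or $T'$ is the middle edge of $N = (2n-1)^{2R}$ unoriented segments of length $2R+1$. Set
\[ M = 8nN, \qquad m = 2NM + 2R + 1, \qquad L = \max\{M+1,\ L_0(n,R,m)\}. \]
Assume that no non-trivial element has translation length at most $L$ in both trees, and suppose for a contradiction that there is no $R$-book.

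Let $\cC$ be the set of squares $e \times e'$ of $T \times T'$ such that $e$ and $e'$ are the middle edges of segments $\sigma \subset T$ and $\tau \subset T'$ of length $2R+1$ with $\tau \subset S(\sigma)$. This set is invariant under the diagonal action of $F_n$. By \eqref{eq_symmetry}, its definition is symmetric in the two trees. For an edge $e$ of $T$, let $\cC_e \subset T'$ be the union of the edges $e'$ with $e \times e' \in \cC$.

\smallskip
\noindent{\it Step 1: $\cC_e$ is finite and has at most $4N$ vertices of odd valence.}
Fix a segment $\sigma$ of length $2R+1$ with middle edge $e$. It contributes to $\cC_e$ those edges of $S(\sigma)$ beyond which $S(\sigma)$ extends a distance at least $R$ on both sides. An edge lying between two such edges has the same property, so the contribution is empty or a finite subtree. A vertex of valence at least three in this subtree would be the center of a tripod in $S(\sigma)$ with legs of length $R+1$, giving an $R$-book. So the contribution is empty or a segment.

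Thus $\cC_e$ is a union of at most $N$ segments, and it has at most $2N$ vertices of valence one. A finite forest has no more vertices of valence at least three than of valence one. The claim follows.

\smallskip
Now let $\Gamma$ be the mod $2$ boundary of $\cC$, that is, the union of the edges of $T \times T'$ that lie in an odd number of squares of $\cC$. Every vertex of $\Gamma$ has even valence, since a square has two edges at each of its corners. An edge $e \times \{v\}$ lies in $\Gamma$ exactly when $v$ has odd valence in $\cC_e$.

\smallskip
\noindent{\it Step 2: every component of $\Gamma$ has at most $M$ edges.}
By Step 1, the edges of $\Gamma$ of the form $e \times \{v\}$ fall into at most $4nN$ orbits. By symmetry, so do the edges of the form $\{v\} \times e'$. Hence $\Gamma$ has at most $M$ orbits of edges. A connected subgraph with $M+1$ edges would contain two edges in the same orbit. Some non-trivial element would then move a vertex of $T \times T'$ a distance at most $M+1$ in the $1$-skeleton. This element would have translation length at most $L$ in both trees, contrary to our assumption.

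\smallskip
\noindent{\it Step 3: $\cC_e$ has at most $2NM$ edges.}
Each component of $\Gamma$ is a finite graph with even valences, so it is an edge-disjoint union of cycles. The projection of a cycle to the tree $T$ crosses $e$ an even number of times. So each component contains an even number of edges of the form $e \times \{v\}$.

Pair these edges within each component. By Steps 1 and 2, this divides the odd-valence vertices of $\cC_e$ into at most $2N$ pairs $\{v,v'\}$, with each segment $[v,v'] \subset T'$ of length at most $M$. The mod $2$ sum of $\cC_e$ and all these segments is a finite set of edges of a tree with no vertex of odd valence, so it is empty. Therefore the segments cover $\cC_e$, which proves the claim.

\smallskip
Finally, an element of the basis defining $T$ has translation length $1$ in $T$, and hence translation length greater than $L$ in $T'$. Let $\sigma$ be given by Lemma~\ref{lemma_long}, and let $e$ be its middle edge. Then $\cC_e$ has at least $m - 2R = 2NM+1$ edges, contradicting Step 3. \qed

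\section{Flow lines and their endpoints}\label{sec_flow}

\begin{notation}
From now on $\phi$ is atoroidal, so $G_\phi$ is hyperbolic by Theorem~\ref{thm_brinkmann}. Let $d$ be the metric on its Cayley graph for the generators $a_1, \ldots, a_n, t$. Let $T_k = t^k T_0$ be the subgraph spanned by the coset $F_n t^k$. Identifying $gt^k$ with $g$ makes $T_k$ the Cayley tree for the basis $\{\Phi^{-k}(a_i)\}$. We write $d_k$ for its path metric and $H_k$ for hulls in $T_k$.
\end{notation}

We have $d(T_i,T_j) = |i-j|$. Since balls in $G_\phi$ are finite, a bound on $d(x,y)$ for $x,y \in T_k$ gives a bound on $d_k(x,y)$ that does not depend on $k$.

\begin{construction}
Define $f_\pm \colon T_k \to T_{k \pm 1}$ by sending each vertex $g$ to $gt^{\pm 1}$, and each edge linearly onto the segment between the images of its endpoints. These maps commute with the left action of $G_\phi$ on $\bigsqcup_k T_k$. They are continuous quasi-isometries, with constants independent of $k$, and they induce the identity on $\p F_n$. As there are finitely many orbits of edges, there is a constant $K_0$ such that
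\[ d(x, f_\pm (x)) \leq K_0 \quad \text{and} \quad d_k(x, f_+f_-(x)) \leq K_0 \qquad \text{for all $k$ and all $x \in T_k$.} \]

A {\it $K$-section} is a sequence $(x_j)_{j \in \Z}$ with $x_j \in T_j$ and $d_{j+1}(f_+(x_j), x_{j+1}) \leq K$ for all $j$. It is a quasi-geodesic, because
\begin{equation}\label{eq_qg}
|i-j| \leq d(x_i,x_j) \leq (K+K_0)\,|i-j|.
\end{equation}
The {\it flow line} of $x \in T_k$ is the $K_0$-section given by $x_{k \pm m} = f_\pm^m(x)$ for $m \geq 0$. Let $E_\pm(x) \in \p G_\phi$ be its endpoint as $j \to \pm\infty$. The maps $E_\pm$ are equivariant, they satisfy $E_\pm \circ f_\pm = E_\pm$, and they are continuous by (H2). Let $Z_\pm = \bigcup_k E_\pm(T_k)$.
\end{construction}

\begin{lemma}\label{lemma_landing}
\leavevmode
\begin{enumerate}
\item The sets $Z_+$ and $Z_-$ are disjoint, and they contain no rational point.
\item If $x$ tends to a rational point $\xi$ along a ray of $T_k$, then both $E_+(x)$ and $E_-(x)$ tend to $\xi$ in $\p G_\phi$.
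\end{enumerate}
\end{lemma}

\begin{proof}
The index of the tree tends to $+\infty$ along the upper half of a flow line, tends to $-\infty$ along the lower half, and is zero along $(g^m)$ for $g \in F_n$. So rays of two different kinds are at infinite Hausdorff distance, and (1) follows from (H1).

For (2), write $\xi = g^\infty$. A tail of the ray has the form $\bigcup_{m \geq 0} g^m J$, where $J$ is a segment in the axis of $g$. The set $E_\pm(J)$ is compact, and it misses $g^{-\infty}$ by (1). By (H3), the sets $E_\pm(g^mJ) = g^m E_\pm(J)$ converge to $\xi$.
\end{proof}

\begin{prop}\label{prop_separation}
There is a constant $C$ such that, for every $k$ and all subtrees $A, B \subset T_k$ with $d_k(A,B) > C$, at least one of $E_+(A) \cap E_+(B)$ and $E_-(A) \cap E_-(B)$ is empty.
\end{prop}

\begin{proof}
We begin with an observation about two $K$-sections $(p_j)$ and $(q_j)$. If $d(p_j,q_i) \leq D$, then $|i-j| \leq D$, so $d(p_j,q_j) \leq D + (K+K_0)D$ by \eqref{eq_qg}. Hence $d_j(p_j,q_j)$ is bounded in terms of $D$ and $K$.

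Suppose that $E_+(x) = E_+(y)$ and $E_-(x') = E_-(y')$, where $x,x' \in A$ and $y,y' \in B$. Consider the flow lines of these four points. By (H1) and the observation, $d_j(x_j,y_j)$ is bounded as $j \to +\infty$, and $d_j(x'_j,y'_j)$ is bounded as $j \to -\infty$. Take medians in $T_j$:
\[ p_j = \med(x_j,y_j,x'_j), \qquad q_j = \med(x_j,y_j,y'_j). \]
The map $f_+$ preserves medians up to a uniform error, and the median is $1$-Lipschitz in each variable. So $(p_j)$ and $(q_j)$ are $K_1$-sections, where $K_1$ depends only on $\Phi$. Moreover,
\[ d_j(p_j,q_j) \leq \min\{ d_j(x_j,y_j),\ d_j(x'_j,y'_j) \}, \]
because both points lie on $[x_j,y_j]$ and the median is $1$-Lipschitz in its last variable. Thus the two sections have the same endpoints in both directions. By (H1) and the observation, $d_k(p_k,q_k) \leq C$ for a constant $C$ depending only on $\Phi$. Since $p_k \in [x,x'] \subset A$ and $q_k \in [y,y'] \subset B$, we get $d_k(A,B) \leq C$.
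\end{proof}

\begin{cor}\label{cor_separation}
Let $i \neq j$, let $\epsilon$ be the sign of $j-i$, and let $P, Q \subset \p F_n$ be finite sets with at least two points each. If $H_i(P)$ meets $H_i(Q)$ and $d_j(H_j(P), H_j(Q)) > C$, then $E_\epsilon(H_j(P))$ and $E_\epsilon(H_j(Q))$ are disjoint.
\end{cor}

\begin{proof}
The map $f = f_{-\epsilon}^{|j-i|} \colon T_j \to T_i$ sends a line to a path with the same two ends, and such a path covers the line of $T_i$ joining those ends. So $f(H_j(P)) \supset H_i(P)$ and $f(H_j(Q)) \supset H_i(Q)$, and these images meet. Since $E_{-\epsilon} \circ f = E_{-\epsilon}$, the sets $E_{-\epsilon}(H_j(P))$ and $E_{-\epsilon}(H_j(Q))$ meet as well. Now apply Proposition~\ref{prop_separation}.
\end{proof}

\section{Books and embeddings of $K_{3,3}$}\label{sec_k33}

The construction in this section is shown in Figure~\ref{fig_book}.

\begin{figure}[ht]
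\centering
\begin{tikzpicture}[scale=0.9, every node/.style={font=\small}]
\begin{scope}
\draw[very thick] (-0.6,0) -- node[above]{$\sigma$} (0.6,0);
\foreach \r/\h in {1/0.9, 2/0, 3/-0.9} {
  \draw (-0.6,0) -- (-1.3,\h) node[left]{$\xi_{\r}$};
  \draw (0.6,0) -- (1.3,\h) node[right]{$\eta_{\r}$};
}
\node at (0,-2) {$T_i$};
\end{scope}
\begin{scope}[xshift=4.6cm]
\foreach \r/\a/\u/\w in {1/90/108/72, 2/210/228/192, 3/330/348/312} {
  \draw[very thick] (0,0) -- (\a:0.75);
  \draw (\u:1.3) -- (\a:0.75) -- (\w:1.3);
  \node at (\u:1.58) {$\xi_{\r}$};
  \node at (\w:1.58) {$\eta_{\r}$};
}
\node at (0,-0.3) {$y$};
\node at (0,-2) {$T_j$};
\end{scope}
\begin{scope}[xshift=9.7cm]
\foreach \h in {1,0,-1} {
  \draw[very thick] (-1.1,\h) -- (1.1,\h);
  \draw[dashed] (-2,0) -- (-1.1,\h);
  \draw[dashed] (2,0) -- (1.1,\h);
}
\draw[white, line width=5pt] (0.12,0.2) -- (0.28,-0.2);
\draw (0,1) -- (0,0.5) -- (-0.5,0);
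\draw (0,0.5) -- (0.6,-1);
\fill (-2,0) circle (2pt) node[left]{$Y$};
\fill (2,0) circle (2pt) node[right]{$Y'$};
\fill (0,0.5) circle (2pt) node[right]{$Y''$};
\fill (0,1) circle (2pt) node[above]{$z_1$};
\fill (-0.5,0) circle (2pt) node[below]{$z_2$};
\fill (0.6,-1) circle (2pt) node[below]{$z_3$};
\node at (0,-2) {$\p G_\phi$};
\end{scope}
\end{tikzpicture}
\caption{{\small The six ends given by a book, drawn schematically in $T_i$ and in $T_j$, and the resulting $K_{3,3}$. On the right, the thick arcs are the $\gamma_r$. Apart from the six rational points, the dashed part lies in $Z_-$ and the solid part lies in $Z_+$.}}
\label{fig_book}
\end{figure}

\begin{prop}\label{prop_k33}
Let $R > C$ and $i \neq j$. If $T_i$ and $T_j$ admit an $R$-book, then $K_{3,3}$ embeds in $\p G_\phi$.
\end{prop}

\begin{proof}
Name the indices so that the book consists of a segment $\sigma \subset T_i$ and a tripod in $T_j$, with center $y$ and legs $\tau_1,\tau_2,\tau_3$. We assume $i<j$; otherwise exchange the signs $+$ and $-$ in what follows.

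By \eqref{eq_symmetry}, the shadow of $\tau_r$ that points away from $y$ meets both $U_\sigma$ and $V_\sigma$. Shadows are open, so it contains rational points $\xi_r \in U_\sigma$ and $\eta_r \in V_\sigma$. The six points obtained for $r = 1,2,3$ are distinct.

Let $\ell_r \subset T_j$ be the line from $\xi_r$ to $\eta_r$, and let $B_r \subset T_j$ be the hull of the other four points. The subtree $B_r$ contains $y$ and the other two lines. The leg $\tau_r$ lies between $\ell_r$ and $B_r$, while the corresponding hulls in $T_i$ both contain $\sigma$. By Corollary~\ref{cor_separation},
\begin{equation}\label{eq_plus}
E_+(\ell_r) \cap E_+(B_r) = \emptyset \qquad \text{for } r = 1,2,3.
\end{equation}
Let $A = H_i(\{\xi_1,\xi_2,\xi_3\})$ and $A' = H_i(\{\eta_1,\eta_2,\eta_3\})$. The segment $\sigma$ lies between $A$ and $A'$, while the corresponding hulls in $T_j$ both contain $y$. By Corollary~\ref{cor_separation}, with $i$ and $j$ exchanged,
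\begin{equation}\label{eq_minus}
E_-(A) \cap E_-(A') = \emptyset.
\end{equation}

We now choose three arcs and three tripods in $\p G_\phi$. By Lemma~\ref{lemma_landing}(2), there is an arc $\gamma_r$ from $\xi_r$ to $\eta_r$ whose interior lies in $E_+(\ell_r)$. These three arcs are pairwise disjoint, by \eqref{eq_plus} and Lemma~\ref{lemma_landing}(1).

By Lemmas~\ref{lemma_landing} and~\ref{lemma_tripod}, there is a tripod $Y$ with feet $\xi_1,\xi_2,\xi_3$ whose other points lie in $E_-(A)$. Likewise, there is a tripod $Y'$ with feet $\eta_1,\eta_2,\eta_3$ whose other points lie in $E_-(A')$. By \eqref{eq_minus} and Lemma~\ref{lemma_landing}(1), these tripods are disjoint, they miss $Z_+$, and they meet the arcs $\gamma_r$ only in their feet.

For the third tripod, pick $w_r \in \ell_r$ with $E_+(w_r) \in \gamma_r$, and consider the path obtained by restricting $E_+$ to $[y,w_r]$. For $s \neq r$ we have $[y,w_r] \subset B_s$, so this path misses $\gamma_s$ by \eqref{eq_plus}. In particular, the common initial point $E_+(y)$ of the three paths lies on none of the arcs. Let $z_r$ be the point where the $r$-th path first meets $\gamma_r$. It lies in $Z_+$, so it is an interior point of $\gamma_r$. Let $W$ be the union of the parts of the three paths strictly before these first meetings. Then $W$ is path-connected and misses all three arcs. By Lemma~\ref{lemma_tripod}, there is a tripod $Y'' \subset Z_+$ with feet $z_1,z_2,z_3$ that meets the arcs only in its feet. It is disjoint from $Y$ and $Y'$.

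The union $Y \cup Y' \cup Y'' \cup \gamma_1 \cup \gamma_2 \cup \gamma_3$ is therefore an embedded $K_{3,3}$. One class of vertices is $\{z_1,z_2,z_3\}$, and the other consists of the centers of the three tripods.
\end{proof}

\section{The boundary of $G_\phi$}\label{sec_boundary}

\begin{Mainthm}
For every atoroidal $\phi \in \Out(F_n)$, the complete bipartite graph $K_{3,3}$ embeds topologically in $\p G_\phi$.
\end{Mainthm}

\begin{proof}
Fix an integer $R$ greater than the constant $C$ of Proposition~\ref{prop_separation}, and let $L$ be given by Theorem~\ref{thm_books}. Let $\mathcal{S}$ be the finite set of non-trivial conjugacy classes of $F_n$ with translation length at most $L$ in $T_0$. No class in $\mathcal{S}$ is periodic under $\phi$, so the orbit of each one visits $\mathcal{S}$ only finitely many times. Hence $\phi^k(\mathcal{S}) \cap \mathcal{S} = \emptyset$ for some $k > 0$.

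The translation length of $g \in F_n$ in $T_k = t^kT_0$ equals that of $t^{-k}gt^k = \Phi^k(g)$ in $T_0$. So no non-trivial element has translation length at most $L$ in both $T_0$ and $T_k$. By Theorem~\ref{thm_books} these trees admit an $R$-book, and Proposition~\ref{prop_k33} gives the embedding.
\end{proof}

As observed in \cite{ahs}, non-planarity identifies the boundary once it is combined with the following classification, which played no part above.

\begin{thm}\cite[Theorem 4]{kapovichkleiner}\label{thm_kk}
If a hyperbolic group has one-dimensional boundary and has no splitting over a finite or virtually cyclic subgroup, then its boundary is a circle, a Sierpinski carpet, or a Menger curve. \qed
\end{thm}

\begin{cor}\cite[Corollary 15]{kapovichkleiner}
The boundary $\p G_\phi$ is a Menger curve whenever $\phi$ is atoroidal and fully irreducible.
\end{cor}

\begin{proof}
The group $G_\phi$ has cohomological dimension two, so its boundary has dimension one \cite{bestvinamess}. It has no splitting over a trivial or cyclic subgroup, by the first part of the proof of \cite[Corollary 15]{kapovichkleiner}, and it is torsion-free. Thus Theorem~\ref{thm_kk} applies. The circle and the carpet are planar, so the Main Theorem excludes them.
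\end{proof}

\begin{thebibliography}{AKHS21}

\bibitem[AKHS21]{ahs}
Yael Algom-Kfir, Arnaud Hilion, and Emily Stark.
\newblock The visual boundary of hyperbolic free-by-cyclic groups.
\newblock {\em Israel J. Math.}, 244(2):501--538, 2021. arXiv:1801.04750.

\bibitem[BBC10]{bbc}
Jason Behrstock, Mladen Bestvina, and Matt Clay.
\newblock Growth of intersection numbers for free group automorphisms.
\newblock {\em J. Topol.}, 3(2):280--310, 2010.

\bibitem[BF92]{bestvinafeighn}
Mladen Bestvina and Mark Feighn.
\newblock A combination theorem for negatively curved groups.
\newblock {\em J. Differential Geom.}, 35(1):85--101, 1992.

\bibitem[BH99]{bridsonhaefliger}
Martin Bridson and Andr\'e Haefliger.
\newblock {\em Metric spaces of non-positive curvature}.
\newblock Springer, 1999.

\bibitem[BM91]{bestvinamess}
Mladen Bestvina and Geoffrey Mess.
\newblock The boundary of negatively curved groups.
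\newblock {\em J. Amer. Math. Soc.}, 4(3):469--481, 1991.

\bibitem[Bri00]{brinkmann}
Peter Brinkmann.
\newblock Hyperbolic automorphisms of free groups.
\newblock {\em Geom. Funct. Anal.}, 10(5):1071--1089, 2000.

\bibitem[CH12]{coulboishilion}
Thierry Coulbois and Arnaud Hilion.
\newblock Botany of irreducible automorphisms of free groups.
\newblock {\em Pacific J. Math.}, 256(2):291--307, 2012.

\bibitem[CL24]{zippers}
Danny Calegari and Ino Loukidou.
\newblock Zippers.
\newblock arXiv:2411.15610, 2024.

\bibitem[GH90]{ghysdelaharpe}
\'Etienne Ghys and Pierre de~la Harpe, editors.
\newblock {\em Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}.
\newblock Birkh\"auser, 1990.

\bibitem[Gui05]{guirardel}
Vincent Guirardel.
\newblock C\oe ur et nombre d'intersection pour les actions de groupes sur les arbres.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 38(6):847--888, 2005.

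\bibitem[KK00]{kapovichkleiner}
Michael Kapovich and Bruce Kleiner.
\newblock Hyperbolic groups with low-dimensional boundary.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 33(5):647--669, 2000.

\bibitem[KL15]{kapovichlustig}
Ilya Kapovich and Martin Lustig.
\newblock Cannon--Thurston fibers for iwip automorphisms of $F_N$.
\newblock {\em J. Lond. Math. Soc. (2)}, 91(1):203--224, 2015.

\bibitem[Mit98]{mitra}
Mahan Mitra.
\newblock Cannon--Thurston maps for hyperbolic group extensions.
\newblock {\em Topology}, 37(3):527--538, 1998.

\bibitem[Mos96]{mosher}
Lee Mosher.
\newblock Hyperbolic extensions of groups.
\newblock {\em J. Pure Appl. Algebra}, 110(3):305--314, 1996.

\bibitem[Wil70]{willard}
Stephen Willard.
\newblock {\em General topology}.
\newblock Addison-Wesley, 1970.

\end{thebibliography}

\end{document}
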